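\documentclass{article}

\usepackage{hyperref,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator\elem{E}
\DeclareMathOperator\St{St}
\DeclareMathOperator\schur{M}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Aut{Aut}
\newcommand\e{{\mathrm e}}
\newcommand\R{{\mathcal R}}
\newcommand\F{{\mathbb F}}
\newcommand\eps{\varepsilon}
\newcommand\wt{\widetilde}
\newcommand\ol{\overline}
\newcommand\rs{\mathsf}
\newcommand\an{{2\mathrm a}}
\newcommand\spl{{2\mathrm s}}
\newcommand{\up}[2]{{^{#1}\!{#2}}}
\newcommand{\pr}[2]{\langle #1, #2 \rangle}

\title{Schur multipliers of locally isotropic \\ Steinberg groups via excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Voronetsky's description of the Schur multipliers of locally isotropic Steinberg groups. An excision property, deduced from the ascending chain condition in the homology of unipotent groups, reduces the problem to ordinary unital rings, where a few commutator identities suffice.
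\end{abstract}

\section{Introduction}

Let $G$ be a reductive group scheme over a commutative ring $K$, of isotropic rank at least $3$ locally in the Zariski topology. Its Steinberg group is a perfect central extension of the elementary group. The Schur multiplier of the Steinberg group measures how far this extension is from being universal.

Over finite fields the multiplier was determined by Steinberg and Griess \cite{griess, steinberg}. Chevalley groups over rings were treated by Stein \cite{stein} and by van der Kallen and Stein \cite{kallen-stein}. Vanishing theorems for odd unitary groups and for Jordan pairs are due to Lavrenov \cite{lavrenov} and to Loos and Neher \cite{loos-neher}.

In the locally isotropic case Voronetsky \cite{part1} glued the Steinberg group from Steinberg groups over colocalizations of $K$, which are pro-rings without unit. He then found its multiplier in \cite[theorem 3]{part2}. His proof works out the consequences of the Hall--Witt identity in arbitrary root graded groups over rings with a weak unit. No Weyl elements are available there, and the calculation is long, above all for $\rs B_3$.

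In this paper we prove the same result (theorem \ref{main}) without any coordinate calculation over colocalizations. The new step is proposition \ref{excision}: the multiplier over a colocalization $I$ of a ring $A$ is the kernel of the map between the multipliers over the unital rings $A \ltimes I$ and $A$. The reason is that the second homology of a unipotent group is a noetherian module over the ring of dilations. Over unital rings we may put variables equal to $1$ and conjugate by Weyl elements, so each root system needs only a few identities. We use neither the varieties of $\Phi$-rings nor the multipliers of abstract root graded groups from \cite{part2}, and we do not reprove the latter.

Several ingredients are borrowed. Lifting root subgroups by commutators is Steinberg's method. The generators and identities in \S \ref{upper} are unital counterparts of those in \cite{kallen-stein, part2}. Lemma \ref{dilate} is a form of the weak unit property from \cite{part1, part2}, and the final gluing follows \cite{part2}. Our lower bounds come from the same known multipliers of finite groups as in that paper. Triangular groups were used for excision in $\mathrm K$-theory by Suslin and Wodzicki \cite{suslin-wodzicki}, and noetherian arguments for pro-excision by Morrow \cite{morrow}. These works suggested our approach, but their results are not needed.

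Finally, \cite[theorem 3]{part2} describes the action of automorphisms on the multiplier through the spinor norm and the outer automorphism group. Diagonal automorphisms can also act non-trivially in the types $\rs A_3$, $\rs A_5$, $\rs D_4$, $\rs E_6$, and we include their action.

\section{Preliminaries}

\subsection{Locally isotropic Steinberg groups}

We write $\up g h = g h g^{-1}$ and $[g, h] = g h g^{-1} h^{-1}$. Throughout, $G$ is an adjoint semisimple group scheme of local isotropic rank at least $3$ over a unital commutative ring $K$. The root system $\wt\Phi$ of its split form is constant and irreducible.

As in \cite{part1}, let $\mathbf P_K$ be the category of set-valued functors on finitely presented $K$-algebras, $\R$ the forgetful functor, and $\mathbf U_K = \mathrm{Ex}(\mathrm{Ind}(\mathrm{Pro}(\mathbf P_K)))$. This is an infinitary pretopos. Groups in it can be given by generators and relations, and arguments with elements are valid if they use neither choice nor negation.

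We also use the \textit{generic element method}. Consider a homomorphism between groups built from a $K$-algebra $E$ by generators, relations, and kernels. If it is bijective for all ordinary $E$, then it is bijective for all $K$-algebra objects $E$ of $\mathbf U_K$. Indeed, each instance of injectivity or surjectivity involves finitely many parameters subject to finitely many polynomial equations. For the generic such parameters it has a finite derivation, and this derivation specializes.

For $s \in K$ let $A = \R_s$ be the formal localization. The \textit{colocalization} $I = \R^{(s^\infty)}$ is the formal inverse limit of $\cdots \xrightarrow s \R \xrightarrow s \R$. On its $m$-th term the product is $s^m p q$ and the map $\delta \colon I \to A$ is $s^m p$. Thus $I$ is a non-unital $A$-algebra and $p q = \delta(p) q$. Put $B = A \ltimes I$.

Suppose that $G_s$ has an isotropic pinning $(T, \Phi)$ of rank at least $3$ with root subgroups $U_\alpha$, and put $U_\alpha(I) = \Ker(U_\alpha(B) \to U_\alpha(A))$. The group $\St(I)$ is generated by the $U_\alpha(I)$ subject to the commutator formula. The group $\St(E)$ for a unital $K_s$-algebra $E$ is defined in the same way. Unipotent subgroups embed into these groups. We take two facts from \cite[\S\S 6, 7]{part1}.
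\begin{itemize}
\item[(S1)] The maps $\St(I) \to G(A)$ and $\St(E) \to G(E)$ are perfect crossed modules, independent of the pinning up to a canonical isomorphism.
\item[(S2)] Let $s_1, \ldots, s_n$ generate the unit ideal and let all $G_{s_i}$ have such pinnings. Then $\St_G(\R)$ is the colimit of the maps $\St(\R^{((s_i s_j)^\infty)}) \to \St(\R^{(s_i^\infty)})$ in the category of crossed modules over $G(\R)$. It is perfect.
\end{itemize}

Let $J \subseteq K$ be the ideal generated by all $t^2 - t$, and put
\[
K_2 = K / J, \quad K_{2 \eps} = K / (2 K + J^2), \quad K_3 = K / \langle 3, t^3 - t \rangle, \quad \ol K = K_{2 \eps} \times K_3.
\]
Then $\ol K$ is a quotient of $K$ satisfying $t^4 = t^2$. We have $K_{2 \eps} = K_2 \oplus J_\eps$, where $K_2$ is the subring of squares and $J_\eps$ is the image of $J$. If $K$ is finitely generated, then $\ol K$ is a finite product of copies of $\F_3$ and of rings $\F_2 \ltimes \F_2^k$.

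Write $K_2 = K_\spl \times K_\an$, where $G$ is split at every point of the first factor and at no point of the second. Let $K_{\spl\eps}$ be the factor of $K_{2 \eps}$ over $K_\spl$. The same notation applies to $K$-algebra objects, with quotients formed in $\mathbf U_K$. So $\R_2$ is the object of $\mathrm{Ex}(\mathrm{Ind}(\mathbf P_K))$ that evaluates to the functor $E \mapsto E_2$, and similarly for the others.

\subsection{Standard pinnings}

We use the classification of Tits indices over local rings \cite{petrov-stavrova, tits} and the usual coordinates on root subgroups \cite{twisted, root-graded, wiedemann}. They show that Zariski locally $G$ has a pinning from the following list, with $\ell \geq 3$. We call such pinnings \textit{standard}.

\begin{itemize}
\item[(A)] $\Phi = \rs A_\ell$ and $[x_{ij}(p), x_{jk}(q)] = x_{ik}(p q)$, with parameters in an Azumaya $K$-algebra $R$.

\item[(B)] $\Phi = \rs B_\ell$ and $G$ is the adjoint group of the sum of $\ell$ hyperbolic planes and a free quadratic module $(V, q)$ of rank $m \geq 1$. The form $q$ is regular or semiregular, $q(u, v)$ is its polarization, and $q(\iota) = 1$ for some $\iota \in V$. Put $\e_{-i} = -\e_i$. The Eichler transformations $x_i(u)$ and $x_{ij}(p) = x_{ji}(-p)$ have roots $\e_i$ and $\e_i + \e_j$, and
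\begin{gather*}
[x_j(u), x_i(v)] = x_{ij}(q(u, v)), \qquad [x_{jk}(r), x_{i, -k}(p)] = x_{ij}(p r), \\
[x_j(u), x_{i, -j}(p)] = x_i(-p u)\, x_{ij}(-p\, q(u)).
\end{gather*}
We include the split groups of type $\rs D_{\ell + 1}$ here, with $m = 2$.

\item[(C)] $\Phi = \rs C_\ell$ or $\rs{BC}_\ell$. There is an algebra with involution $R$. It is Azumaya over $K$ or over a quadratic \'etale $K$-algebra, or it is an octonion algebra (only for $\Phi = \rs C_3$). There is also a module $\Lambda$ of symmetric elements containing $1$ and all $p + p^*$, with $\Lambda = K$ for octonions. The roots $\e_i - \e_j$, $\e_i + \e_j$, $2 \e_i$ have elements $x_{ij}(p)$, $z_{ij}(p) = z_{ji}(p^*)$, $z_i(a)$ with $p \in R$, $a \in \Lambda$. The $x_{ij}$ satisfy (A), and
\begin{gather*}
[x_{ij}(p), z_{jk}(q)] = z_{ik}(p q), \qquad [x_{ij}(p), z_{ji}(q)] = z_i(p q + q^* p^*), \\
[x_{ij}(p), z_j(a)] = z_{ij}(p a)\, z_i(p a p^*).
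\end{gather*}
For $\Phi = \rs C_3$ the algebra $R$ is $K$ if $\wt\Phi = \rs C_3$, quadratic \'etale if $\wt\Phi = \rs A_5$, and non-commutative otherwise. For $\Phi = \rs{BC}_\ell$ we have $R \neq K$, and the roots $\e_i$ have elements $x_i(u)$ with
\[
[x_i(u), x_j(v)] = z_{ij}(h(u, v)), \qquad [x_{ij}(p), x_j(u)] \in x_i(p \cdot u)\, U_{\e_i + \e_j}.
\]
Here $p \cdot (r \cdot u) = p r \cdot u$, $h(p \cdot u, v) = p\, h(u, v)$, and the values of $h$ generate $R$ additively.

\item[(E)] $\Phi = \wt\Phi$ is $\rs E_6$, $\rs E_7$, or $\rs E_8$.

\item[(F)] $\Phi = \rs F_4$. There is a composition algebra $S$ of rank $1$, $2$, $4$, $8$ for $\wt\Phi = \rs F_4$, $\rs E_6$, $\rs E_7$, $\rs E_8$ respectively. Subsystems $\rs B_3$ are as in (B) with $V = S$, and subsystems $\rs C_3$ are as in (C) with $R = S$, $\Lambda = K$.
\end{itemize}

Until the end of \S \ref{reduction} only the directions of roots matter, so we treat $\rs C_\ell$ and $\rs{BC}_\ell$ as $\rs B_\ell$. A \textit{plane} is a rank $2$ intersection of $\Phi$ with a subspace. It has type $\rs A_1 \times \rs A_1$, $\rs A_2$, or $\rs B_2$. Every root lies in at least two $\rs A_2$-planes, except for the roots $\pm \e_i$ of $\rs B_\ell$, which lie in at least two $\rs B_2$-planes.

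Let $\alpha, \beta$ be a base of a plane and $\mu$ a root strictly between them. For $x \in U_\alpha$ and $y \in U_\beta$ let $[x, y]_\mu$ be the $U_\mu$-component of $[x, y]$. By \cite[lemma 1(5)]{part1} we have the following.
\begin{itemize}
\item[(S3)] If $\mu$ is adjacent to $\alpha$ and $E$ is unital, there is $x_0 \in U_\alpha(E)$ such that $y \mapsto [x_0, y]_\mu$ is a bijection $U_\beta(E) \to U_\mu(E)$.
\end{itemize}

\subsection{Central extensions}

Let $X \to N$ be a central extension with kernel $C$. We write $\wt H$ for the preimage of $H \leq N$, and $\pr x y \in X$ for the commutator of preimages of $x$ and $y$. A \textit{lift} of $H$ is a subgroup of $\wt H$ mapping isomorphically onto $H$. Three rules are used constantly.
\begin{itemize}
\item If $x$ and $y$ commute, then $\pr{\up g x}{\up g y} = \pr x y$ for all $g \in N$.
\item If $x$ centralizes $H$, then $\pr x{-} \colon H \to C$ is a homomorphism, so it kills $[H, H]$.
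\item If $[\wt H, \wt H']$ commutes with $\wt H$ and $\wt H'$, then $\pr{-}{-}$ is bimultiplicative on $H \times H'$.
\end{itemize}
For any group $H$, the group $H \wedge H$ is generated by symbols $x \wedge y$ subject to the universal commutator relations, and $\mathrm H_2(H) = \Ker(H \wedge H \to H)$ \cite{brown-loday, miller}. For perfect $N$ the group $N \wedge N$ is the universal central extension, with kernel $\schur(N)$. Two homomorphisms from a perfect group that agree modulo a central subgroup are equal. In particular, homomorphisms and actions lift uniquely to universal central extensions, and a split perfect central extension is trivial. The usual proofs of these facts are valid in $\mathbf U_K$.

\subsection{Dilations}

Let $U$ be the unipotent group of a system of positive roots. A cocharacter of $T$ positive on these roots defines group endomorphisms $d_t$ of $U$, the \textit{dilations}. In coordinates on the root subgroups, $d_t$ multiplies the $j$-th coordinate by $t^{w_j}$, where the weight $w_j$ is positive. Hence $d_\eps$ maps $U(B)$ into $U(I)$ for $\eps \in I$.

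\begin{lemma} \label{dilate}
Let $Y \subseteq U^k$ be a finitely presented closed subscheme containing $1$ and stable under dilations, and let $n \geq 1$. Then every $x \in Y(I)$ equals $d_{\eps^n}(x')$ for some $\eps \in I$ and $x' \in Y(I)$.
\end{lemma}
\begin{proof}
The scheme $Y$ is given by finitely many homogeneous polynomials $f$ of positive weights. As $s$ is invertible on $I$, we may take their coefficients in $K$. The $m$-th term $Y_m$ of $Y(I)$ is given by $s^{-m} f(s^m x) = 0$, the division being formal. Let $w$ bound the weights of the coordinates and of all $f$, and let $m' = m + m n w$. For $x \in Y_{m'}$ put $x'_j = s^{m' - m - m n w_j} x_j$. Then $x' \in Y_m$ by homogeneity. If $\eps$ is the element $1$ of the $m$-th term of $I$, then $d_{\eps^n}(x')$ is the image of $x$ in $Y_m$. So $I \times Y(I) \to Y(I)$ is an epimorphism.
\end{proof}

\begin{lemma} \label{generate}
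The first two claims hold both over $I$ and over unital algebras.
\begin{enumerate}
\item If $\mu$ lies strictly between the roots $\alpha, \beta$ of a base of a plane, then every element of $U_\mu$ is $[x, y]_\mu$ for some $x \in U_\alpha$, $y \in U_\beta$.
\item The Steinberg group is generated by the root subgroups outside any given plane.
\item The action of $U(A)$ on $U(I) \leq \St(I)$ is the conjugation in $U(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is (S3) in the unital case. Over $I$ write the element as $d_\eps(x')$, apply (S3) to $x'$ over $B$, and dilate. For the second claim apply the first one in another plane through each root of the given plane.

For the third claim take $g \in U_\gamma(A)$ and a root $\mu \neq -\gamma$. On any unipotent subgroup containing $U_\gamma$, the action and the conjugation agree in $G(A)$. By (S1) they differ by a central homomorphism, so they agree on commutators. Choose a plane through $\mu$, of type $\rs A_2$ if possible and $\rs B_2$ otherwise, that avoids $\gamma$ unless $\gamma = \mu$. A base of it surrounding $\mu$ lies in an open half-space with $\gamma$. In type $\rs A_2$ the first claim shows that $U_\mu(I)$ consists of commutators. In type $\rs B_2$ the same holds modulo a root subgroup already treated.
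\end{proof}

\section{Reduction to unital rings} \label{reduction}

\subsection{A splitting criterion}

Let $N$ be $\St(I)$ or $\St(E)$, and let $X \to N$ be a central extension with kernel $C$.

\begin{lemma} \label{acute}
We have $[\wt U_\alpha, \wt U_\beta] = 1$ if $\alpha \neq \beta$ form an acute angle, or if $\alpha = \beta$ lies in an $\rs A_2$-plane.
\end{lemma}
\begin{proof}
We may work in a subsystem $\rs A_3$ or $\rs B_3$. Up to symmetry, the pair $(\alpha, \beta)$ is $(\e_1 - \e_2, \e_1 - \e_3)$ in $\rs A_3$, or $(\e_1, \e_1 + \e_2)$ or $(\e_1 + \e_2, \e_1 + \e_3)$ in $\rs B_3$, or $\alpha = \beta$. Except in the third case, $U_\beta = [U_\gamma, U_{\gamma'}]$ for an $\rs A_2$-base whose root subgroups centralize $U_\alpha$. In the third case $U_\beta \leq [U_{\e_3}, U_{\e_1 - \e_3}]\, U_{\e_1}$. All these groups centralize $U_\alpha$, and the factor $U_{\e_1}$ is covered by the second case.
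\end{proof}

Consider two conditions on $X$.
\begin{itemize}
\item[(L1)] $[\wt U_\alpha, \wt U_\beta] = 1$ for every base $\alpha, \beta$ of a plane of type $\rs A_1 \times \rs A_1$.
\item[(L2)] $[\wt U_\alpha, \wt U_\beta] \cap C = 1$ for every base $\alpha, \beta$ of a plane of type $\rs A_2$.
\end{itemize}

\begin{prop} \label{criterion}
Assume (L1) and (L2). If $\Phi \neq \rs F_4$, then $X$ splits. If $\Phi = \rs F_4$, there are homomorphisms $e_\mu \colon U_\mu \to C$ with a common image $C_e$ such that $X / C_e$ splits. Moreover, $C_e \leq [\wt U, \wt U]$ for some system of positive roots, and
\begin{equation} \label{e-rel}
e_\mu([x, y]_\mu) = e_\nu([x, y]_\nu)
\end{equation}
whenever $\mu, \nu$ are the two roots between the roots of a $\rs B_2$-base.
\end{prop}
\begin{proof}
\textit{Step 1.} If $\mu = \alpha + \beta$ in an $\rs A_2$-plane, then $Y_\mu = [\wt U_\alpha, \wt U_\beta]$ is a lift of $U_\mu$. We show that it does not depend on the plane. Two such planes span a subsystem $\rs A_3$ or $\rs B_3$.

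In $\rs A_3$ take $\alpha = \e_1 - \e_2$, $\beta = \e_2 - \e_4$, $\gamma = \e_2 - \e_3$, $Q_1 = U_\alpha U_{\alpha + \gamma}$, and $Q_2 = U_\beta U_{\beta - \gamma}$. In $\rs B_3$ take $\alpha = \e_1 - \e_3$, $\beta = \e_2 + \e_3$, $\gamma = \e_3$, and $Q_i = U_{\e_i - \e_3} U_{\e_i} U_{\e_i + \e_3}$. By lemma \ref{acute} and (L1), the commutator pairing
\[
Q_1 \times Q_2 \to \wt U_\mu / [\wt U_\alpha, \wt U_\beta]
\]
is bimultiplicative and $U_\gamma$-invariant. It vanishes on two root subgroups unless their roots add up to $\mu$. So its left kernel contains $U_\alpha$, and hence $[U_\gamma, U_\alpha]$.

In type $\rs A_3$ these groups generate $Q_1$. In type $\rs B_3$ the two components of a commutator $[u, x]$ with $u \in U_\gamma$, $x \in U_\alpha$ can pair non-trivially only with $U_{\e_2}$ and $U_{\e_2 - \e_3}$ respectively. Thus both components lie in the left kernel. By lemma \ref{generate}(1) the pairing is trivial. This proves the independence, and also
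\begin{equation} \label{short-short}
[\wt U_{\e_1}, \wt U_{\e_2}] \leq Y_{\e_1 + \e_2}.
\end{equation}

\textit{Step 2.} We lift $U_{\e_1}$ in a subsystem $\rs B_3$. Let $j \in \{\pm 2, \pm 3\}$. For $u \in U_{\e_j}$ and $x \in U_{\e_1 - \e_j}$ write
\[
\pr u x = \sigma(u, x)\, y(u, x), \qquad \sigma(u, x) \in \wt U_{\e_1}, \quad y(u, x) \in Y_{\e_1 + \e_j}.
\]
The elements $\sigma(u, x)$ generate a group $Z_j$ mapping onto $U_{\e_1}$. Expanding $\pr u{x x'}$ and $\pr{u u'} x$ and using (\ref{short-short}), we get
\begin{equation} \label{sigma}
\sigma(u, x x') = \sigma(u, x)\, \sigma(u, x')\, \pr x{y(u, x')}, \quad \sigma(u u', x) = \sigma(u', x)\, \sigma(u, x).
\end{equation}
The first identity shows that $[\wt U_{\e_1 - \e_j}, \wt U_{\e_1 + \e_j}] \leq Z_j$.

Now take $u \in U_{\e_3}$, $g \in U_{\e_2 - \e_3}$, and $x \in U_{\e_1 - \e_2}$. Since $u$ commutes with $x$, we have $\pr u{[g, x]} = \up g{\pr{[g^{-1}, u]} x}$. Write $[g^{-1}, u] = v v'$ with $v \in U_{\e_2}$ and $v' \in U_{\e_2 + \e_3}$. Then
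\[
\pr{v v'} x = \up v{\pr{v'} x}\, \pr v x \in \sigma(v, x)\, Y_{\e_1 + \e_2} Y_{\e_1 + \e_3},
\]
and $g$ preserves this coset by (L1) and step 1. Therefore
\begin{equation} \label{shift}
\sigma(u, [g, x]) = \sigma(v, x).
\end{equation}
Hence $Z_3 \leq Z_2$, and by symmetry all $Z_j$ are equal to one group $Z_{\e_1}$.

We claim that $Z_{\e_1}$ is a lift. In the unital case choose $x_0 \in U_{\e_1 - \e_2}$ as in (S3). By (\ref{shift}) and (\ref{sigma}), every element of $Z_3$ equals $\sigma(v, x_0)$ for some $v$. If it lies in $C$, then $[v, x_0]_{\e_1} = 1$, so $v = 1$ and the element is trivial. Over $I$, an element of $Z_3 \cap C$ is a word in finitely many $\sigma(u_i, x_i)$ whose image in $U_{\e_1}$ is trivial. By lemma \ref{dilate} the $u_i$, $x_i$ and this relation come from $U(B)$ by a dilation $d_\eps$, where $U$ has the base $\e_1 - \e_2$, $\e_2 - \e_3$, $\e_3$. The identities (\ref{sigma}) and (\ref{shift}) persist in the pullback of $X$ along $d_\eps \colon U(B) \to U(I)$, so the unital argument applies there.

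\textit{Step 3.} Two $\rs B_2$-planes through a root $\mu$ span a subsystem $\rs B_3$ in which $\mu$ has the form $\e_1$. So $Z_\mu$ is independent of all choices. If $\Phi \neq \rs F_4$, each root has exactly one of the lifts $Y_\mu$, $Z_\mu$. By lemma \ref{acute}, (L1), and the previous steps, the commutator of any two non-opposite lifts lies in the product of the intermediate ones. Thus the lifts satisfy the defining relations of $N$ and give a splitting.

If $\Phi = \rs F_4$, each root has both lifts. Let $e_\mu$ be their difference. For $x$, $y$ as in (\ref{e-rel}) we have $\pr x y \in Z_\mu Y_\nu \cap Y_\mu Z_\nu$, which proves (\ref{e-rel}). So $e_\mu$ and $e_\nu$ have the same image if $\angle(\mu, \nu) = \pi / 4$, and such pairs connect all roots of $\rs F_4$. Modulo this image the two lifts agree, and we get a splitting as before. Finally, fix such $\mu$, $\nu$, the $\rs B_2$-base around them, and an $\rs A_2$-base around each. These six roots have positive products with $\mu / |\mu| + \nu / |\nu|$. If they are all positive, then $Y_\mu$, $Y_\nu$, and $Z_\mu$ lie in $[\wt U, \wt U]$, and so does $C_e$.
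\end{proof}

\subsection{Homology of unipotent groups}

\begin{lemma} \label{noether}
Let $U$ and its dilations be defined over a finitely generated ring $E$. Then $\mathrm H_2(U(E))$ is a noetherian module over the commutative ring generated by the operators $d_a$, $a \in E$.
\end{lemma}
\begin{proof}
The weight filtration is a central series of $U(E)$. Its $i$-th factor is a finite free $E$-module on which $d_a$ acts as $a^i$. For a central subgroup $Z$ of a group $Q$ there is Ganea's natural exact sequence \cite{ganea}
\[
Q^{\mathrm{ab}} \otimes Z \to \mathrm H_2(Q) \to \mathrm H_2(Q / Z).
\]
So $\mathrm H_2(U(E))$ has a finite filtration by subquotients of the modules $E \otimes_{\mathbb Z} E$, on which $d_a$ acts as $a^i \otimes a^j$ with $i, j \geq 1$.

It remains to show that $E \otimes_{\mathbb Z} E$ is finite over the noetherian subring generated by $a^i \otimes a^j$ and $(a + 1)^i \otimes (a + 1)^j$, where $a$ runs over finitely many generators of $E$. For this it suffices that indeterminates $x$, $y$ be integral over $\mathbb Z[x^i y^j, (x + 1)^i (y + 1)^j]$. Suppose that a valuation of $\mathbb Q(x, y)$ is negative on $x$. Then it is negative on $x + 1$ and non-positive on $y$ or on $y + 1$. So it is negative on one of the two generators. The same holds for $y$, and the valuative criterion of integrality applies.
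\end{proof}

From now on until the end of this section $X$ is the universal central extension of $N = \St(I)$, with kernel $C$. The group $G(A)$ acts on $X$ by (S1).

\begin{lemma} \label{fixed}
The group $U(A)$ fixes every element of $C \cap [\wt U, \wt U]$.
\end{lemma}
\begin{proof}
Such an element is $\prod_{i = 1}^k \pr{x_i}{y_i}$, where $x_i, y_i \in U(I)$ and $\prod_i [x_i, y_i] = 1$. Fix $k$ and a finitely generated subring of $K_s$ over which $U$ is defined. Let $E$ be the coordinate ring, over this subring, of the scheme of tuples $(x_i, y_i, g) \in U^{2 k + 1}$ with $\prod_i [x_i, y_i] = 1$. The generic tuple gives an element $g \in U(E)$ and a class
\[
z = \textstyle\prod_i x_i \wedge y_i \in H = \mathrm H_2(U(E[t])).
\]
By lemma \ref{noether} there is $m \geq 1$ with $\Ker d_t^m = \Ker d_t^{m - 1}$ on $H$. Let $w$ be the largest weight and $n = m w$. We have
\[
d_t^n\, U(E[t]) \leq U(t^n E[t]) \leq d_t^m\, U(E[t]),
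\]
and the middle group is normal in $U(E[t])$. So $\psi(x) = d_t^{-m}(\up g{d_t^n x})$ is an endomorphism of $U(E[t])$.

Inner automorphisms act trivially on $H$, so $d_t^m$ kills $\psi z - d_t^{n - m} z$. By the choice of $m$, already $d_t^{m - 1}$ kills it. We use the spare factor $d_t$ as a homomorphism $U(E[t]) \to U(t E[t])$ and obtain
\begin{equation} \label{universal}
\up g{(d_t^n z)} = d_t^n z \quad \text{in } \mathrm H_2(U(t E[t])).
\end{equation}

Now take actual $x_i, y_i \in U(I)$ and $g \in U(A)$. By lemma \ref{dilate} we have $(x_i, y_i) = d_{\eps^n}(x'_i, y'_i)$ with $\eps \in I$ and $\prod_i [x'_i, y'_i] = 1$. The tuple $(x'_i, y'_i, g)$ and $t \mapsto \eps$ define a homomorphism $E[t] \to B$ sending $t E[t]$ into $I$. Equality (\ref{universal}) has a finite derivation from the universal commutator relations, and these relations hold for $\pr{-}{-}$. Specializing it and using lemma \ref{generate}(3), we see that $g$ fixes $\prod_i \pr{x_i}{y_i}$.
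\end{proof}

\subsection{Excision}

\begin{prop} \label{excision}
The natural map
\[
\schur(\St(I)) \to \Ker\bigl(\schur(\St(A \ltimes I)) \to \schur(\St(A))\bigr)
\]
is an isomorphism.
\end{prop}
\begin{proof}
We first show that $\Gamma = \St(A)$ acts trivially on $C$. Let $C_0$ be generated by the groups $C \cap [\wt U_\Sigma, \wt U_\Sigma]$, where $\Sigma$ runs over the positive systems of all planes. If a root $\gamma$ lies outside the plane of $\Sigma$, then $\Sigma \cup \{\gamma\}$ lies in an open half-space. So $U_\gamma(A)$ fixes $C \cap [\wt U_\Sigma, \wt U_\Sigma]$ by lemma \ref{fixed}. By lemma \ref{generate}(2), $\Gamma$ fixes $C_0$.

The extension $X / C_0$ satisfies (L1) and (L2). By proposition \ref{criterion} the group $C / C_0$ is trivial, or it is the image of $C \cap [\wt U, \wt U]$ for a single positive system. So $U(A)$ acts trivially on it. Conjugating by Weyl elements, we see that the whole of $\Gamma$ does. Now for $z \in C$ the map $g \mapsto \up g z\, z^{-1}$ is a homomorphism $\Gamma \to C_0$. It is trivial because $\Gamma$ is perfect.

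Next, $\St(B) \cong N \rtimes \Gamma$. Indeed, the defining relations of $\St(B)$ hold in $N \rtimes \Gamma$ by lemma \ref{generate}(3). Conversely, $N \to \St(B)$ is equivariant under each $U_\gamma(A)$, since this can be checked on the generators with roots other than $-\gamma$.

Let $\widehat\Gamma$ be the universal central extension of $\Gamma$. As $\Gamma$ fixes $C$, the group $X \rtimes \widehat\Gamma$ is a perfect central extension of $N \rtimes \Gamma$ with kernel $C \times \schur(\Gamma)$. It is universal, because $X$ and $\widehat\Gamma$ map to any central extension of $N \rtimes \Gamma$, compatibly with the action by the uniqueness of these maps. Hence $\schur(\St(B)) = C \times \schur(\Gamma)$.
\end{proof}

\section{Upper bounds on Schur multipliers} \label{upper}

In this section $K$ is an ordinary finitely generated ring and $G$ has a standard pinning over $K$. We let $X$ be the universal central extension of $\St(K)$ and $C$ its kernel, and we write abelian subgroups of $X$ additively. We again distinguish $\rs B_\ell$, $\rs C_\ell$, and $\rs{BC}_\ell$.

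If $\Phi \neq \rs F_4$ and (L1), (L2) hold modulo a subgroup of $C$, then this subgroup is all of $C$ by proposition \ref{criterion}. Weyl elements fix $C$, so it suffices to check one base from each orbit of the Weyl group. For an $\rs A_2$-base the map $y(p, q) = \pr{x_\alpha(p)}{x_\beta(q)}$ is biadditive by lemma \ref{acute}, and (L2) amounts to $y(p, q) = y(p q, 1)$.

\subsection{Simply laced cases and large rank}

\begin{lemma} \label{a3}
Consider any central extension of the Steinberg group of type $\rs A_3$ over an associative unital $K$-algebra $R$. There is an additive map $c_0$ from $R$ to its kernel such that, for distinct indices and $y(p, q) = \pr{x_{ij}(p)}{x_{jk}(q)}$,
\[
\pr{x_{ij}(p)}{x_{kl}(q)} = c_0(p q), \qquad y(p q, r) - y(p, q r) = c_0(p (q^2 - q) r).
\]
It kills $2 R$ and the ideal generated by commutators. For $R = K$ it factors through $K_{2 \eps}$.
\end{lemma}
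\begin{proof}
Put $c(p, q) = \pr{x_{12}(p)}{x_{34}(q)}$. Conjugation by signed permutation matrices of determinant $1$ shows that permuting the indices multiplies $c$ by the sign of the permutation. In particular, $c(p, q) = -c(q, p)$. Conjugating $\pr{x_{12}(p)}{x_{32}(r)} = 0$ by $x_{24}(q)$ gives $c(p, r q) = c(p q, r)$. So $c(p, q) = c_0(p q)$ for $c_0 = c({-}, 1)$, and $c_0(p r q) = c_0(p q r)$, $2 c_0 = 0$.

Put $y_j(p, q) = \pr{x_{1j}(p)}{x_{j4}(q)}$. Conjugating $c(p, r)$ by $x_{23}(q)$ gives
\[
y_3(p q, r) = y_2(p, q r) + c_0(p q^2 r).
\]
Subtract the case $q = 1$ with $p$ replaced by $p q$. This gives the formula for $y = y_2$, and the other indices are symmetric. In particular, $y(p, q) = y(p q, 1) + c_0(p (q^2 - q))$. Substituting this back into the formula yields $c_0(p (q^2 - q) (r^2 - r)) = 0$.
\end{proof}

\begin{prop} \label{large}
If $\Phi$ has rank at least $4$ and is not $\rs F_4$, then $C = 0$. If $\Phi = \rs A_3$, then $C = c_0(R)$. This is a quotient of $K_{2 \eps}$ for $R = K$, and zero otherwise.
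\end{prop}
\begin{proof}
The claim on $\rs A_3$ follows from lemma \ref{a3}, since commutators generate the unit ideal of an Azumaya algebra of degree at least $2$.

In higher rank we check (L1). In the cases (A) and (E) the roots orthogonal to $\alpha$ form an irreducible system of rank at least $2$. Their root subgroups generate a perfect group centralizing $U_\alpha$. In the cases (B) and (C), the pair of directions $(\e_1, \e_2 + \e_3)$ is handled by $U_{\e_2 + \e_3} = [U_{\e_2 + \e_4}, U_{\e_3 - \e_4}]$. Then the pair $(\e_1 + \e_2, \e_3 + \e_4)$ is handled by $U_{\e_3 + \e_4} \leq [U_{\e_3}, U_{\e_4 - \e_3}]\, U_{\e_4}$. Finally, every $\rs A_2$-plane lies in a subsystem $\rs A_3$ with $c_0 = 0$, so (L2) follows from lemma \ref{a3}.
\end{proof}

\subsection{The case of $\rs B_3$}

The long root elements satisfy the relations of type $\rs A_3$ over $K$, so lemma \ref{a3} gives a map $c_0$. Put $C' = c_0(J)$ and
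\begin{align*}
c(u) &= \pr{x_1(u)}{x_{23}(1)}, & y(p, r) &= \pr{x_{1, -3}(p)}{x_{23}(r)}, \\
f(u, v) &= q(u, v)\, u + q(u)\, v, & \ol u &= q(\iota, u)\, \iota - u.
\end{align*}

\begin{lemma} \label{b3}
We have $C = c(V) + C'$. For $u, v \in V$, $j \in J$, and $p \in K$,
\begin{gather}
c(j f(u, v)) = c_0(j\, q(u, v)), \label{b-one} \\
c\bigl(p\, (q(u)\, u + 2 \ol u - 3 q(u)\, \iota)\bigr) \in C'. \label{b-two}
\end{gather}
\end{lemma}
\begin{proof}
Conjugating $\pr{x_k(u)}{x_{ik}(p)} = 0$ by $x_{j, -k}(r)$ gives
\[
\pr{x_j(r u)}{x_{ik}(p)} = -\pr{x_k(u)}{x_{ij}(p r)}.
\]
Hence $\pr{x_i(u)}{x_{jk}(p)} = c_{ijk}(p u)$ with $c_{ijk}$ alternating in the indices. So (L1) holds modulo $c(V)$. By lemma \ref{a3}, (L2) holds modulo $C'$. This proves the first claim. The Weyl element $x_3(\iota)\, x_{-3}(\iota)\, x_3(\iota)$ sends $x_1(u)$ to $x_1(-\ol u)$ and $x_{23}(1)$ to $x_{2, -3}(-1)$, so $c_{1, 2, -3}(u) = c(\ol u)$.

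Conjugate the central element $\pr{x_{1, -3}(p)}{x_2(v)}$ by $x_3(u)$ and expand bimultiplicatively, as in step 1 of proposition \ref{criterion}. The result is
\begin{equation} \label{omega}
\pr{x_1(p u)}{x_2(v)} = y(p, q(u, v)) - c(p f(u, v)).
\end{equation}
Compare this for the arguments $(p t, u)$ and $(p, t u)$. Since $f(t u, v) = t^2 f(u, v)$, lemma \ref{a3} gives (\ref{b-one}) for $j = p (t - t^2)$. Such elements span $J$.

Next conjugate $\pr{x_{1, -3}(p)}{x_{2, -3}(1)} = 0$ by $x_3(u)$. With $y'(p) = \pr{x_{13}(p)}{x_{2, -3}(1)}$ we get
\[
\pr{x_1(p u)}{x_2(u)} + 2 c(p\, q(u)\, u) - 2 c(p \ol u) - y(p, q(u)) - y'(p\, q(u)) = 0.
\]
By (\ref{omega}) and $f(u, u) = 3 q(u)\, u$ this becomes
\[
c\bigl(p\, (q(u)\, u + 2 \ol u)\bigr) = y(p, q(u)) - y'(p\, q(u)).
\]
Subtract the same identity for the arguments $(p\, q(u), \iota)$. The right side becomes $y(p, q(u)) - y(p\, q(u), 1) \in C'$, which proves (\ref{b-two}).
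\end{proof}

\begin{prop} \label{orth}
If $m = 1$, then $C$ is a quotient of $K_3 \times K_2 \times J_\eps$. If $m = 2$, then $C'$ is a quotient of $J_\eps K_\spl$ and $C / C'$ is a quotient of $V \otimes K_\spl$. If $m \geq 3$, then $C = 0$.
\end{prop}
\begin{proof}
For $m = 1$ we have $V = K$ and $q(u) = u^2$, so (\ref{b-one}) gives $c(3 J) = 0$. The element in (\ref{b-two}) is $c(p u (u - 1) (u - 2))$. It is killed by $3$ and by $2$, so it vanishes. Thus $c$ factors through $K_3 \times K_2$.

Let $m \geq 2$. The vectors $f(u, v)$ generate $V$, as we check over residue fields. In characteristic other than $3$ the map $f(\iota, {-})$ is invertible, its determinant being $3$. In characteristic $3$ use an orthogonal basis. So $c(J V) \leq C'$ by (\ref{b-one}). By (\ref{b-two}), $C / C'$ is then a quotient of $V \otimes K_2$ in which all $p\, q(u) (u - \iota)$ vanish.

The ring $K_2$ is a finite product of copies of $\F_2$. Consider a factor over which $V$ contains an anisotropic plane $P$. These are all factors if $m \geq 3$, and the factors of $K_\an$ if $m = 2$. Over such a factor the differences of vectors with $q = 1$ span $V$. Indeed, they span $P$, and every $v \in P^\perp$ satisfies $q(u + v) = 1$ for some $u \in P$. So this factor contributes nothing to $C / C'$.

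Finally, (\ref{b-one}) with $u = v$ gives $3 c(j\, q(u)\, u) = 0$. The vector $q(u)\, q(v) f(u, v)$ is a linear combination of $q(u)\, u$ and $q(v)\, v$. By (\ref{b-one}) again, $c_0(j\, q(u)\, q(v)\, q(u, v))$ is killed by $3$, so it is zero. For a basis $u, v$ of $P$ we have $q(u)\, q(v)\, q(u, v) = 1$ in $\F_2$. So $c_0$ kills the corresponding component of the $K_2$-module $J_\eps$.
\end{proof}

\subsection{The cases of $\rs C_3$ and $\rs{BC}_3$}

\begin{lemma} \label{c-one}
If $R \neq K$, then (L1) holds. If $R = K$, it holds modulo the image of a homomorphism $K_2 \to C$.
\end{lemma}
\begin{proof}
Let $u$ be a root element in the direction $\e_3$. It centralizes the group generated by $x_{12}$, $z_{12}$, $z_1$, $z_2$, so $\chi = \pr u{-}$ is a homomorphism on this group. Hence
\begin{equation} \label{chi}
\chi(z_1(r + r^*)) = 0, \qquad \chi(z_{12}(p a)) = -\chi(z_1(p a p^*)).
\end{equation}
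If $a = r + r^*$, then $p a p^*$ has the same form, so $\chi(z_{12}(p a)) = 0$. For $R \neq K$ such $a$ generate $R$ as a left ideal, as one sees in the split algebras. This proves (L1).

For $R = K$ put $c(a, p) = \pr{z_3(a)}{z_{12}(p)}$. By (\ref{chi}) we have $c(a, p) = -\pr{z_3(a)}{z_1(p)}$ and $c(a, J) = 0$. Permutation matrices are elementary in the symplectic group, so $c$ is symmetric and independent of the indices. Conjugating $\pr{z_3(a)}{z_{13}(1)} = 0$ by $x_{23}(r)$ gives $c(a, r) = c(r^2 a, 1)$. So all values of $c$ lie in the image of $c(1, {-}) \colon K_2 \to C$.
\end{proof}

\begin{lemma} \label{c-two}
Suppose that a central extension satisfies (L1). Then it satisfies (L2), unless $\Phi = \rs C_3$ and $R$ is quadratic \'etale. In that case (L2) holds modulo the image of a homomorphism $b \colon R \otimes K_\an \to C$.
\end{lemma}
\begin{proof}
Put $y_{ijk}(p, q) = \pr{x_{ij}(p)}{z_{jk}(q)}$ and $y = y_{132}$. First let $\Phi = \rs{BC}_3$. Conjugating $\pr{x_{13}(p)}{x_2(v)} = 0$ by $x_3(u)$ gives
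\[
y(p, h(u, v)) = \pr{x_1(p \cdot u)}{x_2(v)}.
\]
Hence $y(p, r\, h(u, v)) = y(p r, h(u, v))$. Since $1$ is a sum of values of $h$, (L2) follows.

Now let $\Phi = \rs C_3$. The preimage of the group generated by all $z_{ij}$, $z_i$ is abelian. This follows from lemma \ref{acute} and (L1), except for the pairs $z_i$, $z_j$, where we also use $U_{2 \e_j} \leq [U_{\e_j - \e_k}, U_{2 \e_k}]\, U_{\e_j + \e_k}$ with $k \neq i, j$. The $x_{ij}$ act on this abelian group, and $(x - 1) \wt z = \pr x z$. Put
\[
\tau_{ij}(p, q) = \pr{x_{ij}(p)}{z_{ji}(q)}, \qquad \zeta_{ij}(p, a) = \pr{x_{ij}(p)}{z_j(a)}.
\]
Apply the commuting operators $x_{21}(p)$, $x_{31}(q)$ to a preimage of $z_1(a)$, and the commuting operators $x_{12}(p)$, $x_{13}(q)$ to a preimage of $z_{23}(r)$. Also apply the relation $[x_{12}(p), x_{23}(q)] = x_{13}(p q)$ to a preimage of $z_{32}(r)$. We get three identities, valid for any ordering of the indices:
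\begin{align}
y_{312}(q, a p^*) &= y_{213}(p, a q^*), \label{c-a} \\
\tau_{13}(q, r^* p^*) &= \tau_{12}(p, r q^*), \label{c-b} \\
\zeta_{12}(p, q r + r^* q^*) &= y_{231}(q, r p^*) + y_{132}(p q, r) + \tau_{13}(p q, r p^*). \label{c-c}
\end{align}
Comparing (\ref{c-a}) with its case $a = 1$, we see that $y(p a, q) = y(p, a q)$ for $a \in \Lambda$. This settles $R = K$.

\textit{Non-commutative $R$.} By (\ref{c-b}), $\tau_{13}(p, q) = \tau(p q)$ for an additive map $\tau$ killing associators. The difference $(p q) (r p^*) - p (q r) p^*$ vanishes for associative $R$. For octonions it is the associator of $p$, $(p + p^*) q$, $r$ by the Moufang identity. So (\ref{c-c}) and (\ref{c-a}) show that $y(p q, r) + y(p r^*, q^*)$ depends only on $p$ and $q r$.

Put $\beta(p, q) = y(p, q) - y(p q, 1)$. Comparing $(q, r)$ with $(q r, 1)$, we obtain $\beta(p q, r) + \beta(p r^*, q^*) = \beta(p, (q r)^*)$. Also $\beta(p, \Lambda) = 0$, so $\beta(p, q^*) = -\beta(p, q)$. Taking $q = 1$ gives $2 \beta = 0$, and therefore
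\begin{equation} \label{leibniz}
\beta(p, q r) = \beta(p q, r) + \beta(p r^*, q).
\end{equation}
If $R$ is associative, expand $\beta(p, q r t)$ in two ways. This gives $\beta(p (q t^* - t^* q), r) = 0$, so $\beta = 0$.

For octonions, $\beta$ factors through the quotient of $R \otimes_K R$ by (\ref{leibniz}) and the relations $2 \beta = \beta({-}, 1) = 0$. This quotient commutes with base change, so we may assume that $R$ is split. Let $e$ be an idempotent with $e + e^* = 1$, and let $p \in R e$, $u \in e R e^*$. Then $u e = p e^* = 0$, so (\ref{leibniz}) gives $\beta(p u, e) = 0$. The products $p u$ span $R e^*$. Exchanging $e$ and $e^*$, we also get $\beta(R e, e) = \beta(R e, e^*) = 0$. Such idempotents span $R$, so again $\beta = 0$.

\textit{Quadratic \'etale $R$.} The map $p \otimes q \mapsto (p q, p^* q)$ identifies $R \otimes_K R$ with $R \times R$. Hence
\[
y_{ijk}(p, q) = \wt z_{ik}(p q) + b(p^* q),
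\]
where $\wt z_{ik}$ is an additive lift of $z_{ik}$ and $b \colon R \to C$ is additive. The map $b$ is independent of the indices because permutation matrices are elementary. Clearly (L2) holds modulo $b(R)$.

Write $\zeta_{ij}(p, a) = \wt z_{ij}(p a) + \sigma_{ij}(p, a)$. The relation $[x_{12}(p), x_{23}(q)] = x_{13}(p q)$, applied to a preimage of $z_3(a)$, reads
\[
y_{123}(p, q a) + \zeta_{12}(p, q q^* a) = \zeta_{13}(p q, a) + y_{132}(p q, q^* a).
\]
That is, $\sigma_{13}(p q, a) = \sigma_{12}(p, q q^* a) + b(p^* (q - q^{* 2}) a)$. The case $q = 1$ gives $\sigma_{13} = \sigma_{12}$. The case $p = 1$ then expresses $\sigma_{12}$ through $\sigma_{12}(1, {-})$ and $b$. Substituting back, we find that $b$ kills the $K$-submodule generated by all
\[
\Theta(p, q) = p q - p^{* 2} q^{* 2} - (p - p^{* 2}) q q^* - p^* (q - q^{* 2}).
\]
For $t \in K$ we have $\Theta(p, t) = (t - t^2) (p - p^*)$ and $\Theta(t, p) = (t^2 - t)\, p^* (p - p^*)$. Locally $R$ has a basis $1, p^*$ with $p - p^*$ invertible, so $b$ factors through $R \otimes K_2$. Over a factor where $R = \F_2 \times \F_2$, both primitive idempotents satisfy $\Theta(e, e) = e$. So $b$ factors through $R \otimes K_\an$.
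\end{proof}

Lemmas \ref{c-one} and \ref{c-two} give the following.

\begin{prop} \label{herm}
Let $\Phi$ be $\rs C_3$ or $\rs{BC}_3$. Then $C$ is a quotient of $K_2$ if $\wt\Phi = \rs C_3$, a quotient of $R \otimes K_\an$ if $\wt\Phi = \rs A_5$, and zero otherwise. \qed
\end{prop}

\subsection{The case of $\rs F_4$}

\begin{prop} \label{f4}
Let $\Phi = \rs F_4$. Then $C$ is a quotient of $K_2$ if $S = K$, a quotient of $S \otimes K_\an$ if $S$ has rank $2$, and zero otherwise.
\end{prop}
\begin{proof}
The roots orthogonal to a long root $\alpha$ form a subsystem $\rs C_3$, whose root subgroups generate a perfect group centralizing $U_\alpha$. This gives (L1). It also gives $c_0 = 0$ for the long roots of any subsystem $\rs B_3$, hence (L2) for long roots by lemma \ref{a3}. For short roots (L2) holds by lemma \ref{c-two}, modulo $b(S \otimes K_\an)$ if $S$ has rank $2$.

What remains is $C_e$. Let $\mu$ be long, $\nu$ short, and $q$ the norm of $S$. Relation (\ref{e-rel}) reads $e_\nu(p u) = e_\mu(p\, q(u))$ for $p \in K$, $u \in S$. If $S = K$, then $e_\mu(p u^2) = e_\nu(p u) = e_\mu(p u)$, so $e_\mu$ factors through $K_2$. Otherwise additivity in $u$ gives $e_\mu(p\, q(u, v)) = 0$. The polarization is then regular, so $e_\mu = 0$.
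\end{proof}

\section{Non-triviality of Schur multipliers}

\subsection{Globally isotropic case}

Define $W(K)$ by the following table, and put $W(K) = 0$ for all other $\wt\Phi$.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$\wt\Phi$ & $\rs A_3$ & $\rs A_5$, $\rs E_6$ & $\rs B_3$ & $\rs C_3$, $\rs F_4$ & $\rs D_4$ \\ \hline
$W(K)$ & $K_{2 \eps}$ & $K_\an \times K_\an$ & $K_3 \times K_{2 \eps}$ & $K_2$ & $K_\spl \times K_{\spl\eps}$ \\ \hline
\end{tabular}
\end{center}

The ring $\ol K$ is a directed union of finite subrings, and $G_{\ol K}$ is defined over one of them. Over a finite local ring a semisimple group is quasi-split and is determined by its special fiber, by Lang's theorem and smoothness. So $\ol K$ is a finite product of rings over each of which $G$ comes from a quasi-split group over $\F_2$ or $\F_3$. We fix such a decomposition and standard pinnings defined over the prime fields. By lemma \ref{generate}(2), the Steinberg group of a product of rings is the product of the Steinberg groups, and the same then holds for multipliers.

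We need the following known values.
\begin{itemize}
\item The $p$-part of the multiplier of a finite simple group of Lie type in characteristic $p$ has order $2$ for $\rs A_3(2)$, $\rs B_3(2)$, $\rs C_3(2)$, $\rs F_4(2)$, order $3$ for $\rs B_3(3)$, and order $4$ for $\rs D_4(2)$, $\up 2{\rs A_5}(2)$, $\up 2{\rs E_6}(2)$ \cite{griess, steinberg}.
\item Over the dual numbers $\F_2[\eps]$, the multipliers of the Steinberg groups of types $\rs A_3$, $\rs B_3$, $\rs D_4$ have orders $4$, $4$, $8$ \cite[theorems (2.6), (2.8), (2.10)]{kallen-stein}.
\end{itemize}
The first list applies to Steinberg groups as well. Indeed, for a maximal pinning the perfect central extension $\St(\F_p) \to \elem_G(\F_p)$ splits over the Sylow subgroup $U(\F_p)$, so its kernel has order prime to $p$.

\begin{theorem} \label{unital}
For $K$-algebras $E$ there is a natural isomorphism $W(E) \cong \schur(\St(\ol E))$. If $G$ has a standard pinning over $K$, then $\schur(\St(E)) \to \schur(\St(\ol E))$ is an isomorphism.
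\end{theorem}
\begin{proof}
Everything commutes with filtered colimits, so we may work with finitely generated rings. For the first claim we may assume that $E = \ol E$ is local and that $G$ comes from the prime field. The maps $c_0$, $c$, $b$, $e_\mu$ from \S \ref{upper} define a natural surjection $W(E) \to \schur(\St(E))$. For split $\rs D_4$ it is $c + c_0$ on $(E_2 \times E_2) \times J_\eps$, where $E_2 \times E_2 \subseteq E \times E = V$.

For $E = \F_3$ and $E = \F_2$ this surjection is bijective by the values above. The same holds for $E = \F_2[\eps]$, because either the order is listed above or $W(\F_2[\eps]) = W(\F_2)$. In general the quotient maps from $E$ onto these three rings separate the elements of $W(E)$. So the surjection is injective.

For the second claim, propositions \ref{large}--\ref{f4} give
\[
|\schur(\St(E))| \leq |W(E)| = |\schur(\St(\ol E))| < \infty,
\]
so it suffices to prove surjectivity. The kernel $Q$ of $\St(E) \to \St(\ol E)$ is normally generated by the root elements that it contains. By (S3) these lie in $[Q, \St(E)]$, first for roots in $\rs A_2$-planes and then for the others. Hence $Q = [Q, \St(E)]$, and the five-term homology sequence gives surjectivity.
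\end{proof}

\subsection{Locally isotropic case}

\begin{theorem} \label{main}
Let $G$ be an adjoint semisimple group scheme over $K$ of local isotropic rank at least $3$, with constant irreducible root system $\wt\Phi$. Then in $\mathbf U_K$
\[
\schur(\St_G(\R)) \cong W(\R).
\]
In particular, $\St_G(\R)$ is centrally closed unless $\wt\Phi$ is $\rs A_3$, $\rs A_5$, $\rs B_3$, $\rs C_3$, $\rs D_4$, $\rs F_4$, or $\rs E_6$. The group $\Aut(G)(K)$ acts on the multiplier through $\Aut(G)(\ol K)$ as follows.
\begin{itemize}
\item For $\rs C_3$ and $\rs F_4$ the action is trivial.
\item For $\rs B_3$ it is by the spinor norm on $\R_3$ and trivial on $\R_{2 \eps}$.
\item For $\rs A_3$ the group $G$ acts by the determinant, and the graph automorphism acts trivially.
\item For $\rs A_5$ and $\rs E_6$ the multiplier is $\F_4 \otimes \R_\an$. The graph automorphism exchanges the two factors $\R_\an$, and $G$ acts by cube roots of unity.
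\item For $\rs D_4$ the action on the quotient $\R_\spl \times \R_\spl$ is the standard representation of the outer automorphism group $\mathrm S_3 \cong \mathrm{GL}(2, 2)$. The action on the kernel of this quotient is trivial.
\end{itemize}
\end{theorem}
\begin{proof}
By the generic element method, theorem \ref{unital} holds for algebra objects in $\mathbf U_K$. So $\ol M = \schur(\St(\ol\R))$ is isomorphic to $W(\R)$. By (S1) it is a subgroup of $\schur(\elem_G(\ol\R))$ independent of the pinnings.

\textit{Colocalizations.} Let $G_s$ have a standard pinning and let $\mathfrak a = \Ker(A \to \ol A)$. There is $\eps \in I$ with $\delta(\eps) \equiv 1$ modulo $\mathfrak a$. Indeed, $s^2 \equiv 1$, and the equation $\delta(\eps) = s^2 + a (s^4 - s^2)$ with $a \in \R$ has the solution $\eps = s^m$ in the $m$-th term of $I$ for every $m \geq 1$. So $\delta \colon I / \mathfrak a I \to \ol A$ is surjective. It is injective, because $\delta(p) \in \mathfrak a$ implies $p \equiv \delta(\eps) p = \delta(p) \eps \equiv 0$ modulo $\mathfrak a I$.

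Hence $\ol B \cong \ol A \times \ol A$ via $(a, p) \mapsto (a, a + \delta(p))$. Proposition \ref{excision} and theorem \ref{unital} now show that $\delta$ induces an isomorphism
\[
M_s = \schur(\St(I)) \to \schur(\St(\ol A)).
\]
The element $s^2 \in \ol K$ is idempotent and $\ol A = s^2 \ol\R$. So the target is the image of an idempotent endomorphism $\pi_s$ of $\ol M$.

\textit{Gluing.} Choose $s_1, \ldots, s_n$ generating the unit ideal such that all $G_{s_i}$ have standard pinnings. Let $X$ be the universal central extension of $\St_G(\R)$, a crossed module over $G(\R)$, and let $M$ be its kernel. The images of the $M_{s_i}$ generate an invariant subgroup $M' \leq M$. The groups $\St(\R^{(s_i^\infty)})$ lift equivariantly to $X / M'$, and these lifts agree on the perfect groups $\St(\R^{((s_i s_j)^\infty)})$. By (S2) the extension $X / M'$ splits, so $M' = M$.

The map $\St_G(\R) \to \elem_G(\ol\R)$ therefore induces $\theta \colon M \to \ol M$, and the composite
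\[
\textstyle\bigoplus_i \pi_{s_i} \ol M \cong \bigoplus_i M_{s_i} \twoheadrightarrow M \xrightarrow\theta \ol M
\]
is the sum map. The idempotents $\pi_{s_i}$ commute and $\prod_i (1 - \pi_{s_i}) = 0$. So the sum map is surjective, and its kernel is generated by the antidiagonal copies of $\pi_{s_i} \pi_{s_j} \ol M$. These come from $M_{s_i s_j}$ and vanish in $M$. Thus $\theta$ is an isomorphism.

\textit{Automorphisms.} The map $\theta$ is equivariant, so we may compute over $\ol K$. By the Gauss decomposition over its finite subrings, $\Aut(G)(\ol K)$ is generated by the elementary group, the maximal torus of a Borel subgroup, and graph automorphisms. The elementary group acts trivially. A torus element multiplies the argument of each generator $c_0$, $c$, $b$, $e_\mu$ by the value of its weight. Units of $K_{2 \eps}$ have square $1$ and act trivially on $K_2$ and on $J_\eps$. This settles $\rs C_3$, $\rs F_4$, and the $2$-part for $\rs B_3$.

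For $\rs B_3$ the weight of $c$ is $\e_1 + \e_2 + \e_3$, which gives the spinor norm. For $\rs A_3$ the weight of $c_0$ is the determinant modulo squares, and the graph automorphism fixes $c_0$ by lemma \ref{a3}. For $\rs A_5$ the element $\mathrm{diag}(r, 1, 1)$ sends $b(p)$ to $b(r^* p)$. The graph automorphism sends $b(p)$ to $b(p^*)$, so it exchanges the two elements of the basis $\F_4 \setminus \F_2$. The case $\rs E_6$ follows by restriction to its Levi subgroup of type $\rs A_5$.

For split $\rs D_4$ there are three orbits of orthogonal pairs of roots under the Weyl group. By lemma \ref{a3} they give three maps $c_0$, $c_+$, $c_-$ of the form $p \mapsto \pr{x_\alpha(p)}{x_\beta(1)}$. Here $c_\pm$ are the restrictions of $c$ to the two isotropic coordinate lines of $V$. A torus element multiplies $p$ by the value of $\alpha + \beta$, and graph automorphisms permute the three maps. By (\ref{b-one}) the maps agree on $J_\eps$, so the kernel is fixed. Over $\F_2$ the elements $c_+(1)$, $c_-(1)$ form a basis of the multiplier, and by symmetry so do any two of the three. Hence $\mathrm S_3$ permutes the three non-zero vectors of $\F_2^2$ in the standard way.
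\end{proof}

\begin{thebibliography}{99}

\bibitem{brown-loday} R. Brown and J.-L. Loday. Van Kampen theorems for diagrams of spaces. \textit{Topology}, 26:311--335, 1987.

\bibitem{ganea} T. Ganea. Homologie et extensions centrales de groupes. \textit{C. R. Acad. Sci. Paris S\'er. A}, 266:556--558, 1968.

\bibitem{griess} R. L. Griess. Schur multipliers of finite simple groups of Lie type. \textit{Trans. Amer. Math. Soc.}, 183:355--421, 1973.

\bibitem{kallen-stein} W. van der Kallen and M. R. Stein. On the Schur multipliers of Steinberg and Chevalley groups over commutative rings. \textit{Math. Z.}, 155:83--94, 1977.

\bibitem{lavrenov} A. Lavrenov. On odd unitary Steinberg group. arXiv:1303.6318, 2013.

\bibitem{loos-neher} O. Loos and E. Neher. \textit{Steinberg groups for Jordan pairs}. Birkh\"auser, 2019.

\bibitem{miller} C. Miller. The second homology group of a group; relations among commutators. \textit{Proc. Amer. Math. Soc.}, 3:588--595, 1952.

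\bibitem{morrow} M. Morrow. Pro unitality and pro excision in algebraic $\mathrm K$-theory and cyclic homology. arXiv:1404.4179, 2014.

\bibitem{petrov-stavrova} V. Petrov and A. Stavrova. The Tits indices over semilocal rings. \textit{Transform. Groups}, 16:193--217, 2011.

\bibitem{stein} M. R. Stein. Generators, relations and coverings of Chevalley groups over commutative rings. \textit{Amer. J. Math.}, 93:965--1004, 1971.

\bibitem{steinberg} R. Steinberg. Generators, relations and coverings of algebraic groups, II. \textit{J. Algebra}, 71:527--543, 1981.

\bibitem{suslin-wodzicki} A. Suslin and M. Wodzicki. Excision in algebraic $\mathrm K$-theory. \textit{Ann. of Math.}, 136:51--122, 1992.

\bibitem{tits} J. Tits. Classification of algebraic semisimple groups. In \textit{Algebraic groups and discontinuous subgroups}, Proc. Sympos. Pure Math. 9, pages 33--62, 1966.

\bibitem{twisted} E. Voronetsky. Twisted forms of classical groups. \textit{Algebra i Analiz}, 34, 2022.

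\bibitem{root-graded} E. Voronetsky. Root graded groups revisited. arXiv:2406.03558, 2024.

\bibitem{part1} E. Voronetsky. Locally isotropic Steinberg groups I. Centrality of the $\mathrm K_2$-functor. arXiv:2410.14039, 2024.

\bibitem{part2} E. Voronetsky. Locally isotropic Steinberg groups II. Schur multipliers. arXiv:2507.04519, version of July 2025.

\bibitem{wiedemann} T. Wiedemann. \textit{Root graded groups}. PhD thesis, Universit\"at Gie{\ss}en, 2024.

\end{thebibliography}

\end{document}
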